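# Lifetimes of metastable states and a hidden first-order transition in a branching-merging exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an open totally asymmetric simple exclusion process in which a lane splits into two branches that merge again with friction. Simulations of this model have revealed a nonergodic phase, where either free flow or a jam persists depending on the initial condition. We prove that both states have lifetimes exponential in the lane length. We obtain the free-flow exponent throughout the interior of this phase, and the jam exponent under explicit conditions. The jam exponent is attained by a fluctuation that empties the two identical branches one after the other. Comparing the lifetimes, we show that the nonergodic phase contains two stationary phases, separated by a line on which the flow jumps. We determine this line exactly for every friction parameter $0.2\le\mu<1$, and within a factor $e^{1.1\mu^2}$ for $0<\mu<0.2$.

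## I. INTRODUCTION

Many natural and social systems can remain in more than one state under the same external conditions [1]. Tipping points tell us where such a state loses its local stability. They do not tell us how long it survives random fluctuations, or which state prevails in the long run. Out of equilibrium, no free energy is available to answer these questions.

The totally asymmetric simple exclusion process (TASEP) [2] is a standard setting in which to ask them. Metastability arises in its variants through slow-to-start rules [3,4], through bulk reactions [5], and through friction [6] at pedestrian bottlenecks [7].

Yamamoto, Yanagisawa, and Nishinari [8] found that a branching-merging structure with friction also suffices. Using simulations and an effective-rate approximation, they identified a nonergodic phase at $1-\mu<\alpha<\beta$, where $\alpha$ and $\beta$ are the input and output probabilities. They recently found initial-density dependence without friction as well, at $\alpha=\beta=1$ [9].

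However, these studies do not determine the lifetimes of the two states or the stationary state inside the nonergodic phase, and we know of no other work that does. For a single lane, such questions reduce to the motion of one domain wall, which is exactly solvable [10,11]. A jam in the network has one wall in each branch, and the two walls are coupled at both junctions.

In this paper, we derive the lifetimes and the stationary phase diagram without a mean-field approximation. We first map the network exactly onto queues with delayed feedback, using a lattice form of Newell's cumulative-count formula [12] (see also Ref. [13]). The two branches then resemble coupled processors [14]. For related queues without delay, Foley and McDonald [15] showed that optimal fluctuations can follow the boundaries of the state space. We use this idea together with standard exponential tilting. The main new step is to solve the resulting problem with delays and finite capacities.

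## II. MODEL

We use the model of Ref. [8]. A head lane splits into Branches 1 and 2, which merge into a tail lane. Each of the four lanes has $L$ sites. Updating is parallel, and a particle in the bulk hops whenever the next site is empty. A particle enters an empty first site with probability $\alpha$ and leaves the last site with probability $\beta$.

At the branching point, a particle chooses uniformly among the branches whose first site is empty. At the merging point, provided that the first site of the tail is empty, an unopposed particle always moves. Two competing particles both stay with probability $\mu$; otherwise one of them, chosen uniformly, moves.

We write $\gamma=1-\mu$ and $J(q)=q/(1+q)$, and assume throughout that

$$0<\gamma<\alpha<\beta<1. \tag{1}$$

In this region, Ref. [8] observed a free-flow state (LD, LD, LD) with flow $J(\alpha)$ and a jammed state (HD, HD, LD) with flow $J(\gamma)$. The three entries indicate low or high density in the head, the branches, and the tail.

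We call the entrance, the two junctions, and the exit *gates*. A gate *fires* when a particle crosses it. Let $A$, $B_i$, $D_i$, and $E$ count the particles entering the head, entering Branch $i$, leaving Branch $i$, and leaving the tail. We set $B=B_1+B_2$ and $D=D_1+D_2$.

To remove the free travel times, we add $2L$, $L$, $0$, and $-L$ to the time labels of $A$, $B$, $D$, and $E$, respectively. We write $A(s,t]$ for the count in steps $s+1,\dots,t$, and similarly for the others. The *queues* are

$$H=A-B,\qquad X_i=B_i-D_i,\qquad G=D-E,$$

normalized to vanish in the empty system. The numbers of *slots* are

$$\begin{aligned}S_{\rm h}(t)&=L-H(t)-B(t-2L,t],\\ S_i(t)&=L-X_i(t)-D_i(t-2L,t],\\ S_{\rm t}(t)&=L-G(t)-E(t-2L,t].\end{aligned} \tag{2}$$

Appendix A shows that the dynamics is exactly as follows. In each step the gates act in order from the entrance to the exit. A gate is *ready* if it did not fire in the previous step. A move is possible if and only if its gate is ready and all queues and slots remain nonnegative. A lane with a queue of size $o(L)$ is LD, and a lane with $o(L)$ slots is HD.

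Finally, we define $S=S_1+S_2$ and

$$N=H+X_1+X_2,\qquad Z(t)=3L-N(t)-D(t-4L,t]\ge0. \tag{3}$$

A time is *jammed* if $Z\le1$, which means that the congestion extends from the merging point to the entrance. At such a time $N\ge L-1$. A time $t$ is *free* if $N=G=0$ at both $t-1$ and $t$.

## III. LIFETIME OF THE FREE-FLOW STATE

Let $T_{\rm F}$ be the first jammed time of an initially empty system. We prove in Appendix C that

$$\lim_{L\to\infty}\frac{\ln T_{\rm F}}{L}=\ln\frac{\beta}{\alpha}\quad\text{in probability}. \tag{4}$$

Conflicts cannot begin until congestion from the exit has crossed the whole tail. The exponent is therefore the one suggested by the single-lane domain-wall distribution [10,11], and it does not depend on $\mu$.

For $(\alpha,\beta)=(0.5,0.6)$ and $L=500$, the factor $(\beta/\alpha)^L$ exceeds $10^{39}$. This explains why free flow appears permanent in simulations.

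## IV. LIFETIME OF THE JAMMED STATE

Let $T_{\rm J}$ be the first free time of an initially full system. To state its exponent, we introduce

$$\phi(q)=\frac{q}{(1-q)^2},\qquad F(u)=\ln\frac{1+\sqrt{1+4u}}{2},$$

and the cumulant generating functions of arrivals and merging events,

$$\begin{aligned}\Lambda_{\rm a}(x,y)&=F\!\left(\phi(\alpha)\frac{e^{-x}+e^{-y}}2\right)+\ln(1-\alpha),\\ \Lambda_{\rm m}(x,y)&=F\!\left(\phi(\gamma)\frac{e^{x}+e^{y}}2\right)+\ln(1-\gamma).\end{aligned} \tag{5}$$

We set $\Lambda=\Lambda_{\rm a}+\Lambda_{\rm m}$. Let $(x_0,y_0)$ be the point with the largest $y$ in the compact convex set $\{\Lambda\le0\}$, and let

$$\theta=\ln\frac{\phi(\alpha)}{\phi(\gamma)},\qquad k=\frac{2-\gamma}{2-\alpha},\qquad y_2=\theta-\ln k,\qquad \delta=\ln\frac{\alpha k}{\gamma}.$$

We define

$$K=\ln\frac\alpha\gamma+y_0-2\min_{x\le y_2}\big[\Lambda_{\rm m}(x,y_0)+\Lambda_{\rm a}(x,y_2)\big]. \tag{6}$$

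This number satisfies (Appendix B)

$$\ln\frac\alpha\gamma<K_{\rm s}-\delta<K<K_{\rm s},\qquad K_{\rm s}=\ln\frac{\alpha^3(1-\gamma)^2}{\gamma^3(1-\alpha)^2}. \tag{7}$$

Our main result is proved in Appendices D and E. Throughout region (1), with probability tending to one,

$$K-o(1)\le\frac{\ln T_{\rm J}}{L}\le K_{\rm s}+o(1). \tag{8}$$

Suppose in addition that

$$\alpha\le0.82\quad\text{or}\quad\mu\ge0.6, \tag{9}$$

and that

$$\frac{1-\beta}{1+\beta}<\frac{(1-\alpha)(2-\alpha)}{2+\alpha\mu}. \tag{10}$$

Then the lower bound is exact:

$$\lim_{L\to\infty}\frac{\ln T_{\rm J}}{L}=K\quad\text{in probability}. \tag{11}$$

Both conditions hold at $(\mu,\alpha,\beta)=(0.8,0.5,0.6)$ and $(0.8,0.85,0.9)$, which were simulated in Ref. [8].

The value $K_{\rm s}$ is the cost of the fluctuation in which the jam retreats evenly in both branches. The smaller value $K$ is attained as follows.

1. The jam retreats through the head.
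2. Branch 2 drains while Branch 1 remains congested.
3. Branch 1 drains while the queue in Branch 2 stays short.

The third stage is cheap because many particles of Branch 1 now merge unopposed. This gain outweighs the cost of breaking the symmetry.

## V. STATIONARY PHASE DIAGRAM

In region (1), the empty configuration can be reached from every configuration, so the stationary state is unique. Let $Q$ be its flow, and define

$$\beta_{\rm c}=\alpha e^{K}. \tag{12}$$

We prove in Appendix F that, for every $0.2\le\mu<1$ and with no further condition beyond (1),

$$\lim_{L\to\infty}Q=\begin{cases}\dfrac{1-\mu}{2-\mu}&\text{for }\beta<\beta_{\rm c},\quad\text{(HD, HD, LD)},\\[2ex] \dfrac{\alpha}{1+\alpha}&\text{for }\beta>\beta_{\rm c},\quad\text{(LD, LD, LD)}.\end{cases} \tag{13}$$

For $0<\mu<0.2$, the first line still holds, and the second holds for $\beta>\beta_{\rm c}e^{1.1\mu^2}$.

The line $\beta=\beta_{\rm c}$ starts at $\alpha=\beta=1-\mu$ and runs strictly inside the nonergodic phase. The flow jumps across it, whereas the flow is continuous at the LD-HD transition of a single lane. The tipping lines $\alpha=\beta$ and $\alpha=1-\mu$ of Ref. [8] are the spinodals of this transition, since one of the two lifetime exponents vanishes on each.

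For $\mu=0.8$, Eq. (7) shows that the line reaches $\beta=1$ between $\alpha=0.28$ and $\alpha=0.32$. Thus, for $\alpha\ge0.32$, the stationary state is jammed for every $\beta$ in region (1).

## VI. DISCUSSION

The nonergodicity of the branching-merging TASEP in region (1) is a property of observation times shorter than both lifetimes. On longer time scales the longer-lived state is selected. The selection depends on the network structure, because the jam can exploit an asymmetric fluctuation that has no single-lane counterpart.

Our results have three limitations. (i) Outside conditions (9) and (10), we establish only the bounds (8). This leaves a narrow strip of the phase diagram undecided for $\mu<0.2$. (ii) We do not determine prefactors, so the weights of the two states on the line $\beta=\beta_{\rm c}$ remain open. (iii) As in Ref. [8], hopping is deterministic and the lanes have equal length.

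## APPENDIX A: QUEUE REPRESENTATION

Consider one lane in the original time. Let $n_j(t)$, $0\le j\le L$, count the crossings of the bond $(j,j+1)$, with offsets such that $n_{j-1}-n_j$ is the occupation of site $j$. The bulk rule is

$$n_j(t+1)=\min[n_{j-1}(t),\,n_{j+1}(t)+1].$$

At $j=0$ and $j=L$, the applicable one of these two upper bounds still holds. Moreover, $n_j(t+2)\le n_j(t)+1$ for all $j$.

We start from the empty or full system, regarded as frozen at negative times. Then

$$n_j(t)=\min[n_0(t-j),\ n_L(t-L+j)+L-j]. \tag{A1}$$

Indeed, Eq. (A1) holds for $t\le0$, and it holds at $j=0,L$ by iterating the upper bounds. Its right-hand side obeys the bulk rule because $n_j(t+2)\le n_j(t)+1$. The formula extends to the stationary process, which is the long-time limit from the empty system.

Taking $j=L-1$ shows that the last site is occupied exactly when no particle has just left and a departure keeps the queue nonnegative. Taking $j=1$ shows that the first site is empty exactly when no particle has just entered and an entry keeps the slots nonnegative. This is the rule of Sec. II. Up to $o(L)$, a queue of size $o(L)$ selects the first term of Eq. (A1), and $o(L)$ slots select the second. These are the LD and HD profiles.

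We say that Branch $j$ is *clear* if $X_j=0$ and $S_j\ge2$. We use three facts.

**(P1)** *At all times, $\min(H,S)\le1$.*

Let $s\le t$ be the last time with $\min(H,S)=0$. In $(s,t]$ the branching gate fires whenever it is ready, hence at least $\lfloor(t-s)/2\rfloor$ times. Each of $H$ and $S$ receives at most $\lceil(t-s)/2\rceil$ increments, so the one that vanished at $s$ is at most one at $t$.

**(P2)** *Any $2L$ consecutive steps contain at most two in which the entrance is ready but blocked while $Z\ge2$. For each $j$, they contain at most two in which the merging gate is ready and Branch $j$ offers no particle without being clear.*

Equations (2) and (3) give

$$Z(t)=S_{\rm h}(t)+S(t-2L),\qquad S_{\rm h}(t)=L-H(t-2L)-A(t-2L,t].$$

At a step of the first kind, $S_{\rm h}(t)=0$ and $S(t-2L)\ge2$, so (P1) gives $A(t-2L,t]\ge L-1$. At a step of the second kind, $D_j(t-2L,t]\ge L-1$. In either case, these firings and the steps immediately following them occupy all but two of the last $2L$ steps.

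**(P3)** *At all times, $H-S=L-Z-D(t-4L,t-2L]$.*

This follows from Eqs. (2) and (3). Together with (P1), it gives $S\le2$ at jammed times.

## APPENDIX B: TILTED DYNAMICS

Below, constants do not depend on $L$, and probability estimates are uniform in the past of the process. "With high probability" (w.h.p.) means with probability tending to one.

We repeatedly use the law of large numbers for the independent trials at the gates, uniformly within windows of $O(L)$ steps. Up to $o(L)$ firings, a gate with success probability $q$ fires at rate $J(q)$ while unobstructed, and never faster. Likewise, a queue or slot count with negative drift away from zero decreases linearly and then remains $o(L)$.

### 1. Tilts

A failed trial takes one step. A successful trial takes two, including the step in which the gate is not ready. The function $\lambda_q(u)=F(\phi(q)e^u)+\ln(1-q)$ solves

$$(1-q)e^{-\lambda_q}+qe^{u-2\lambda_q}=1. \tag{B1}$$

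Thus the weights $e^{-\lambda_q}$ for a failure and $e^{u-2\lambda_q}$ for a success have mean one. They change $q$ into the probability $q'$ defined by $\phi(q')=\phi(q)e^u$.

The *merging tilt* $(x,y)$ gives weight $e^{-\Lambda_{\rm m}}$ to an unresolved conflict. It gives weight $e^{x-2\Lambda_{\rm m}}$ or $e^{y-2\Lambda_{\rm m}}$ to a conflict won by Branch 1 or 2, respectively.

The *arrival tilt* $(x,y)$ applies Eq. (B1) to the entrance with $e^u=(e^{-x}+e^{-y})/2$. It also gives weight $e^{-x-u}$ or $e^{-y-u}$ to a free choice of Branch 1 or 2.

The tilted rates out of and into Branch $i$ are $d_i=\partial_i\Lambda_{\rm m}$ and $b_i=-\partial_i\Lambda_{\rm a}$. They satisfy

$$\frac{d_2}{d_1}=\frac{b_1}{b_2}=e^{y-x},\qquad d_1+d_2<\tfrac12,\qquad b_1+b_2<\tfrac12. \tag{B2}$$

Since $F'$ is decreasing, $d_1$ decreases with $y$ and $b_1$ increases with $y$. The same holds with the branches exchanged.

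### 2. Special tilts

The function $\Lambda$ is symmetric and strictly convex. It vanishes at $(0,0)$ and at $(\theta,\theta)$, where the tilt exchanges $\alpha$ and $\gamma$. We have

$$\theta-2\Lambda_{\rm m}(\theta,\theta)=\ln(\alpha/\gamma),\qquad 3\theta-4\Lambda_{\rm m}(\theta,\theta)=K_{\rm s}. \tag{B3}$$

Symmetry and strict convexity give $y_0>\theta$ and $x_0+y_0<2\theta$. At $(x_0,y_0)$ we have $d_1=b_1$ and $d_2>b_2$.

We also have $d_1+d_2\le J(\alpha)$ at this point. To see this, take the diagonal tilt $(s,s)$ with the same value of $\Lambda_{\rm m}$. By Jensen's inequality it has a smaller $\Lambda_{\rm a}$, so $\Lambda(s,s)\le0$ and $s\le\theta$.

Next, let $x_2=y_2-\delta=2\ln\frac{1-\gamma}{(1-\alpha)k}>0$. Substitution into Eq. (B1) gives

$$\Lambda_{\rm m}(x_2,y_2)=\frac{x_2}2=-\Lambda_{\rm a}(x_2,y_2). \tag{B4}$$

The tilted success probabilities at $(x_2,y_2)$ are

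$$\alpha_2=\frac{\alpha+\gamma-\alpha\gamma}{2-\gamma},\qquad \gamma_2=\frac{\alpha+\gamma-\alpha\gamma}{2-\alpha},$$

with $\gamma<\alpha_2<\gamma_2<\alpha$. The rates there, marked by bars, satisfy

$$\bar d_1=\frac{\gamma}{2(1+\gamma_2)}<\bar b_1=\frac{\alpha}{2(1+\alpha_2)},\qquad \frac12-\bar d_1=\frac{\bar d_2}{\alpha}. \tag{B5}$$

Let $x_1$ be the minimizer in Eq. (6). The derivative of the minimized function is $d_1(x,y_0)-b_1(x,y_2)$. Because $y_2<y_0$, it is negative at $x_2$ and positive at $x_0$. Hence

$$x_2<x_1\le y_2,\qquad x_1<x_0<\theta,\qquad d_1(x_1,y_0)\le b_1(x_1,y_2), \tag{B6}$$

and the last relation is an equality if $x_1<y_2$.

We can now prove Eq. (7). Choosing $x=x_2$ in Eq. (6) and using $d_2<1/2$ gives

$$K>\ln(\alpha/\gamma)+y_2=K_{\rm s}-\delta,$$

where $y_2>0$. For the upper bound, Eqs. (B2) and (B4) give $\Lambda_{\rm a}(x_1,y_2)\ge-x_1/2$. Bounding $\Lambda_{\rm m}$ below by its tangent plane at $(\theta,\theta)$, we obtain

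$$K\le K_{\rm s}-[1-J(\alpha)](2\theta-x_1-y_0)<K_{\rm s}.$$

### 3. Action

For an interval of $n$ steps with tilt $(x,y)$, we define the merging and arrival *actions* as

$$xD_1+yD_2-n\Lambda_{\rm m},\qquad -xB_1-yB_2+u\,\Delta H-n\Lambda_{\rm a}, \tag{B7}$$

where the counts and the increment $\Delta H$ refer to that interval. A *schedule* assigns merging tilts to disjoint intervals and, separately, arrival tilts to disjoint intervals. Its action is the sum of the terms (B7).

A step in a tilted interval is *exceptional* in any of three cases:

- The entrance is ready but blocked.
- A particle is forced into the branch with the strictly smaller arrival tilt.
- A particle merges unopposed from a branch whose merging tilt exceeds $2\Lambda_{\rm m}$.

We use a fixed finite set of positive tilts, so that $\Lambda_{\rm m}>0$. A schedule is *admissible* for a trajectory if it has $O(\sqrt L)$ intervals and $O(\sqrt L)$ exceptional steps. In any fixed window of $O(L)$ steps,

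$$\Pr(\text{some admissible schedule has action}\ge a)\le e^{-a+o(L)}. \tag{B8}$$

To prove this, fix a schedule. The product of the weights of all its random trials has mean one. Apart from $O(1)$ per interval, the action differs from the logarithm of this product only by the contributions of nonrandom events. These are nonpositive except in exceptional steps, where they are bounded. Markov's inequality and a union bound over the $e^{O(\sqrt L\ln L)}$ schedules give Eq. (B8).

We may therefore choose the schedule after seeing the trajectory. From now on, $\gtrsim$ denotes an inequality up to $O(\sqrt L)$.

### 4. A bound in terms of the total queue

Let $0<x\le y$ and $x\le2\Lambda_{\rm m}(x,y)$. Consider an interval $(s,t]$ of length $O(L)$, in whose interior $Z\ge2$ and $N>\sqrt L$. There is an admissible schedule on it with

$$\text{action}\gtrsim x[N(s)-N(t)]-(t-s)\max[\Lambda(x,x),\Lambda(x,y)]. \tag{B9}$$

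We begin with both tilts equal to $(x,x)$ and cut the interval into blocks of $\lfloor\sqrt L\rfloor$ steps. By (P1) and $N>\sqrt L$, at most one branch is ever clear in a given block. Suppose that Branch $j$ is.

1. If $S_j\ge2$ throughout the block, we raise both tilts of Branch $j$ to $y$ between its first and last clear times. Unopposed mergers of the other branch are then not exceptional, and no particle is forced into the other branch. At both ends $X_j=0$ and $H\le1$, so the count terms of the action change by only $O(1)$.
2. Otherwise $S_j\le\sqrt L+1$ throughout the block. If $X_j=0$ at some step, Eq. (2) shows that the other branch has fired only $O(\sqrt L)$ times in the last $2L$ steps. All such blocks together therefore contain $O(\sqrt L)$ unopposed mergers.

The remaining exceptional steps are covered by (P2). This proves Eq. (B9).

We draw two consequences. First, take $(x,y)=(\epsilon^2,\epsilon)$ with $\epsilon$ small, so that the maximum in Eq. (B9) is negative. Since $N\le3L$, Eq. (B8) gives the following for a sufficiently large constant $C_0$.

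**(P4)** *A window of $C_0L$ steps contains a jammed time or a time with $N\le\sqrt L$, except with probability at most $e^{-KL}$.*

Second, taking $(x,y)=(x_2,y_2)$ and using (P4) gives the following for each $\epsilon>0$.

**(P5)** *If $N\ge\epsilon L$, then a jammed time occurs within $C_0L$ steps and before $N\le\sqrt L$, except with exponentially small probability.*

## APPENDIX C: FORMATION OF A JAM

Let $\theta'=\ln[\phi(\beta)/\phi(\alpha)]$. Then $\theta'-2\lambda_\alpha(\theta')=\ln(\beta/\alpha)$. The sum $\lambda_\alpha(u)+\lambda_\beta(-u)$ vanishes at $u=\theta'$ and is negative for $0<u<\theta'$.

### 1. Lower bound

Let time $0$ be free. The first three gates fire simultaneously until the first step $t$ at which the tail refuses a particle. At that step,

$$A(t)-E(t-2L)=L+1.$$

This is impossible for $t\le2L$. In that case the left-hand side equals $E(t-2L,0]+A(0,t]$, which counts nonadjacent steps among $2L$ steps, because $A$ and $E$ fire together at step $0$.

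Let $s$ be the last time in $[0,t-2L]$ with $G=0$. Then

$$A(s,t]-E(s,t-2L]=L+1,$$

and both gates are unobstructed in these intervals. By Eq. (B1) and Markov's inequality, this event has probability at most a constant times

$$\exp\{-uL+2L\lambda_\alpha(u)+(t-s-2L)[\lambda_\alpha(u)+\lambda_\beta(-u)]\}.$$

We sum over $s$ and then let $u\uparrow\theta'$. Starting from any free time,

$$\Pr(N>0\text{ within }n\text{ steps})\le n\,(\alpha/\beta)^Le^{o(L)}. \tag{C1}$$

### 2. Upper bound

Start from any history, and choose $t>2L$ such that

$$J(\beta)t-J(\alpha)(t-2L)=(1+2\epsilon)L.$$

Let $\tilde A$ and $\tilde E$ be the counts that the entrance and exit would achieve, with the same sequences of trial outcomes, if they were never obstructed. We tilt $\alpha$ to $\beta$ for $t$ steps of $\tilde A$, and $\beta$ to $\alpha$ for $t-2L$ steps of $\tilde E$.

Under the tilted law, w.h.p. $\tilde A(0,t]-\tilde E(0,t-2L]=(1+2\epsilon)L+o(L)$. On this event the log-likelihood ratio is $L\ln(\beta/\alpha)+2\epsilon\theta'L+o(L)$.

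We have $E\le\tilde E$. Unless a jammed time has already occurred, (P2) gives $A\ge\tilde A-O(1)$. Since $S_{\rm t}\ge0$, it follows that

$$N(t)\ge A(0,t]-E(0,t-2L]-L\ge\epsilon L,$$

and (P5) applies. Thus, from any history,

$$\Pr(\text{a jammed time within }O(L)\text{ steps})\ge(\alpha/\beta)^Le^{-O(\epsilon)L}. \tag{C2}$$

Repeating this attempt and letting $\epsilon\to0$ gives the upper bound in Eq. (4). Equation (C1) gives the lower bound.

## APPENDIX D: LOWER BOUND ON THE JAM LIFETIME

A *passage* is an interval $[t_0,T]$ such that $t_0$ is jammed, $N(T)\le\sqrt L$, and neither condition holds in between. We construct, for every passage of length $O(L)$, an admissible schedule on $(t_0-4L,T]$ with action $\gtrsim KL$.

We regard both branches as clear at $T$, which causes errors of only $O(\sqrt L)$. By (P1), $H=O(\sqrt L)$ at every time below at which the arrival tilt changes. The terms involving $H$ at these times can therefore be dropped.

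### 1. Until one branch is clear

Let $t_2>t_0$ be the first time at which a branch is clear. By symmetry, we assume that it is Branch 2. Let $t_1$ be the last time in $[t_0,t_2]$ with $S_2\le1$, or $t_0$ if there is none. By (P3), $S_2(t_1)\le2$. We use the following tilts.

| Tilt | Arrivals | Mergers |
|---|---|---|
| $(\theta,\theta)$ | $(t_0,t_1]$ | $(t_0-4L,\ t_1-2L]$ |
| $(x_0,y_0)$ | $(t_1,t_2]$ | $(t_1-2L,\ t_2-2L]$ |
| $(x_1,y_0)$ | none | $(t_2-2L,\ t_2]$ |

No particle is forced into Branch 1 in $(t_1,t_2]$, so (P2) bounds the exceptional steps after $t_0$.

For an earlier time $s\in(t_0-4L,t_0]$, we have

$$N(s)=3L-Z(t_0)-D(t_0-4L,s]-A(s,t_0]\ge L-2.$$

If one branch is clear at $s$, the other has a queue of at least $L-3$. By Eq. (2), it has fired at most three times in $(s-2L,s]$. Together with (P2), this leaves only $O(1)$ unopposed mergers before $t_0$. The schedule is therefore admissible.

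By (P3) and Eq. (B3), the first row contributes

$$L\ln(\alpha/\gamma)+\theta[S(t_1)-H(t_1)-Z(t_0)].$$

The second contributes $x_0\Delta S_1+y_0\Delta S_2$, with increments taken over $(t_1,t_2]$. We add the third row and use $\theta>x_0>x_1>0$ and Eq. (2). This gives

$$\text{action}\gtrsim L\ln\frac\alpha\gamma+y_0L+x_1[L-X_1(t_2)]-2L\Lambda_{\rm m}(x_1,y_0). \tag{D1}$$

### 2. The next $2L$ steps

We set $t_+=t_2+2L$ and

$$\delta'=x_1-x_2,\qquad \kappa=\Lambda_{\rm a}(x_2,y_2)-\Lambda_{\rm a}(x_1,y_2).$$

Then $0<\delta'\le\delta$ and $0<\kappa\le\delta'/2$.

Let $t\in[t_2,\min(t_+,T)]$. Suppose that $H(t)=O(\sqrt L)$ and that Branch 1 is never clear in $(t_2,t)$. We claim that there is an admissible schedule up to $t$ with

$$\text{action}\gtrsim KL-x_2X_1(t)-y_2X_2(t)+\delta'U(t)-\kappa(t_+-t), \tag{D2}$$

where

$$U(t)=L-X_1(t)-D_1(t_2,t]\ge S_1(t)\ge0.$$

On $(t_2,t]$ we use the arrival tilt $(x_1,y_2)$ and the merging tilt $(x_2,y_2)$. By Eq. (B4), they contribute

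$$-x_1B_1(t_2,t]+x_2D_1(t_2,t]-y_2X_2(t)+\kappa(t-t_2).$$

Adding Eq. (D1) and using $x_2+2\kappa=-2\Lambda_{\rm a}(x_1,y_2)$ gives Eq. (D2).

If $\eta=y_2-x_1$ is positive, particles forced into Branch 1 could make this schedule inadmissible. We repair it as follows. Let $s$ be the last time in $(t_2,t]$ with $S_2\le1$, if there is one. We lower the tilt of Branch 2 by $\eta$ for arrivals in $(t_2,s]$ and for mergers in $(t_2-2L,s-2L]$. The arrival tilt is now symmetric up to $s$, so the schedule is admissible. The action changes by

$$\eta[S_2(t_2)-S_2(s)]+(s-t_2)\int_0^\eta[d_2(x_1,y_0-v)-b_2(x_1,y_2-v)]\,dv.$$

The first term is at least $-\eta$. The integrand is nonnegative because Eqs. (B2) and (B6) and the monotonicity of $d_1$ and $b_1$ give

$$\begin{aligned}d_2(x_1,y_0-v)&\ge d_1(x_1,y_0-v)\ge d_1(x_1,y_0)\\&=b_1(x_1,y_2)\ge b_1(x_1,y_2-v)\ge b_2(x_1,y_2-v).\end{aligned}$$

This proves the claim.

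### 3. Removal of the last term in Eq. (D2)

Let $t^*$ be the first time in $[t_2,T]$ at which Branch 1 is clear. Let $t_3$ be the last time in $[t_2,\min(t^*,t_+)]$ at which Branch 2 is clear. Let $t_4$ be the next time at which a branch is clear, with $t_4=T$ if $t_3=T$.

We call the branch that is clear at $t_4$ Branch $i$, taking $i=1$ if both are. Finally, let $\tau$ be the last time in $[t_3,t_4]$ with $S_i\le1$, or $t_3$ if there is none.

We claim that there is an admissible schedule up to $t_4$ with

$$\text{action}\gtrsim KL-x_2N(t_4). \tag{D3}$$

**(a) The case $i=2$ and $\tau<t_+$.**

The definition of $t_3$ implies $t_+<t_4<t^*$. We apply Eq. (D2) at $t=t_+$ and continue with both tilts equal to $(x_2,y_2)$ until $t_4$. In this interval $S_2\ge2$ and Branch 1 is not clear, so the schedule is admissible. Since $\Lambda(x_2,y_2)=0$, we obtain Eq. (D3).

**(b) All other cases.**

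We apply Eq. (D2) at $t=t_3$ and begin with both tilts equal to $(x_2,x_2)$ on $(t_3,t_4]$. Let $\sigma=\max(t_3,\tau-2L)$. We raise the tilt of Branch $i$ to $y_2$ for arrivals in $(\tau,t_4]$ and for mergers in $(\sigma,t_4]$. This is admissible, because no branch is clear in $(t_3,t_4)$ and $S_i\ge2$ after $\tau$.

On $(t_3,\sigma]$ we have $\Lambda(x_2,x_2)\le0$, and on $(\tau,t_4]$ we have $\Lambda=0$. On $(\sigma,\tau]$, the two generating functions sum to

$$\Lambda_{\rm a}(x_2,x_2)-\Lambda_{\rm a}(x_2,y_2)\le\Lambda_{\rm a}(x_2,x_2)-\Lambda_{\rm a}(y_2,y_2)-\kappa\le\frac\delta2-\kappa.$$

Hence the action on $(t_3,t_4]$ is

$$\gtrsim x_2[N(t_3)-N(t_4)]+\delta R+\kappa(\tau-\sigma),$$

where

$$R=X_i(\tau)+D_i(\sigma,\tau]-\frac{\tau-\sigma}2.$$

To obtain Eq. (D3), it remains to show that

$$\delta R+\delta'U(t_3)+\kappa(\tau-\sigma)\gtrsim\kappa(t_+-t_3). \tag{D4}$$

First, $R\ge-3/2$. This is immediate if $\tau=t_3$. Otherwise $S_i(\tau)\le1$, and Eq. (2) gives

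$$X_i(\tau)+D_i(\sigma,\tau]\ge L-1-D_i(\tau-2L,\sigma]\ge\frac{\tau-\sigma-3}2.$$

If $\tau\ge t_+$, then $\tau-\sigma\ge t_+-t_3$, and Eq. (D4) follows.

If $\tau<t_+$, then $i=1$ and $\sigma=t_3$. In this case

$$R+U(t_3)=B_1(t_3,\tau]+L-D_1(t_2,t_3]-\frac{\tau-t_3}2\ge\frac{t_+-\tau-1}2.$$

Equation (D4) now follows from $\delta\ge\delta'\ge2\kappa$.

### 4. Completion

On $(t_4,T]$ we use Eq. (B9) with $(x,y)=(x_2,y_2)$. Together with Eq. (D3), this gives a total action $\gtrsim KL$. Passages longer than $C_0L+1$ are controlled by (P4). Hence Eq. (B8) gives, for every $T$,

$$\Pr(\text{a passage ends at }T)\le e^{-KL+o(L)}. \tag{D5}$$

This bound holds both for the initially full system and in the stationary state. The full system must complete a passage before it becomes free, so summing over $T$ proves the lower bound in Eq. (8).

## APPENDIX E: UPPER BOUND ON THE JAM LIFETIME

Let $K^+=K$ under conditions (9) and (10), and $K^+=K_{\rm s}$ otherwise. We show that, from any history and for every small $\epsilon>0$,

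$$\Pr(\text{a free time within }O(L)\text{ steps})\ge e^{-K^+L-O(\epsilon)L}. \tag{E1}$$

Repeating the attempt then completes the proofs of Eqs. (8) and (11).

### 1. Settling of the jam

Suppose that $N>\sqrt L$ throughout a sufficiently long window of $O(L)$ steps. Outside an event of vanishing probability, the following statements hold in turn, each after a further transient of $O(L)$ steps.

1. By (P4), jammed times recur at intervals of at most $C_0L$.
2. No branch is clear. Otherwise, we could extend the first row of the table in Appendix D up to the first clear time and obtain action $\gtrsim L\ln(\alpha/\gamma)$, which Eq. (B8) excludes. By (P2), both branches then offer a particle in all but $O(1)$ of the steps in which the merging gate is ready.
3. The merging rate is therefore at most $J(\gamma)<J(\beta)$, so $G=o(L)$. By Eq. (2), the tail then has slots available, and the merging rate equals $J(\gamma)$.
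4. The increments of $Z$ are those of $D(t-4L)-A(t)$. By (P2), its drift is $J(\gamma)-J(\alpha)<0$ when $Z\ge2$. Thus $Z=o(L)$, and (P1) and (P3) give $S\le1$.

We call the resulting state a *settled jam*. It is of type (HD, HD, LD). By (P5), it is reached w.h.p. from any state with $N\ge\epsilon L$.

### 2. The escape path

Assume conditions (9) and (10), and start from a settled jam at time $-4L$. We run the tilted dynamics with the table of Appendix D, taking $t_0=0$ and deterministic times $t_1$ and $t_2$. After $t_2$ the merging tilt is $(x_2,y_2)$. The arrival tilt is $(x_1,y_2)$ until $t_+=t_2+2L$ and $(x_2,y_2)$ afterward.

We define $w$, $\bar w$, and $W$ by

$$\alpha w=(b_1+b_2)(x_1,y_2)-d_1(x_1,y_0),\qquad \alpha\bar w=\bar b_2,$$

$$W=\frac12-\bar b_1=\frac{2-\alpha}{2(2+\alpha\mu)}.$$

We verify below that

$$w<W,\qquad\bar w<W, \tag{E2}$$

and that the tail never blocks the merging gate. Given these facts, the law of large numbers yields the following path w.h.p., up to errors $o(L)$.

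1. **Until $t_1$.** After time $0$, $H-S$ decreases at rate $J(\alpha)-J(\gamma)$. We have $S_1-S_2=o(L)$, since random choices are fair and forced choices reduce the difference. We choose $t_1$ such that $S_1=S_2=\epsilon L$. By Eq. (2), both branch queues remain of order $L$.

2. **From $t_1$ to $t_2$.** Here $S_1$ stays at $\epsilon L$, because $d_1=b_1$ at $(x_0,y_0)$. The queue $X_2$ decreases strictly, because $d_2(x_1,y_0)\ge d_2(x_0,y_0)>b_2(x_0,y_0)$. We choose $t_2$ such that $S_2(t_2)=L[1-2d_2(x_1,y_0)]$, so that $X_2$ reaches zero at $t_2$.

3. **From $t_2$ to $t_+$.** Branch 1 regains slots at rate $d_1(x_1,y_0)$. By Eq. (B6), $S_1$ either stays at $\epsilon L$ or falls to $o(L)$ within $O(\epsilon)L$ steps. The latter occurs only if $x_1=y_2$, when the arrival tilt is symmetric. In both cases Branch 2 then receives particles at rate $\alpha w$.

   Equations (B5) and (E2) give $\alpha w<\bar d_2$, so $X_2=o(L)$. Conflict trials therefore occupy a fraction $\alpha w/\bar d_2$ of the time. For the rest, Branch 1 merges unopposed at rate $1/2$. By Eq. (B5), its total outflow rate is $1/2-w$. Hence $X_1(t_+)=2Lw+O(\epsilon)L$.

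4. **After $t_+$.** The same argument gives Branch 1 the outflow rate $1/2-\bar w$. By Eq. (E2), $S_1$ increases, and $X_1$ decreases at rate $W-\bar w$. We stop tilting when $N=\epsilon L$.

Along this path, the log-likelihood ratio equals the action up to $o(L)$. Indeed, unopposed mergers from Branch 1 contribute zero by Eq. (B4), and forced choices contribute zero under a symmetric tilt.

Equations (D1) and (D2) are equalities here up to $O(\epsilon)L$, and $U(t_+)=S_1(t_+)=O(\epsilon)L$. The last stage contributes $x_2X_1(t_+)+O(\epsilon)L$. The total action is therefore $KL+O(\epsilon)L$.

### 3. Proof of Eq. (E2)

We have

$$\alpha W-\frac{J(\alpha_2)}2=\frac{(\alpha-\alpha_2)(1-\alpha)}{2(1+\alpha_2)}>0.$$

Since $\bar b_2<J(\alpha_2)/2$, this proves $\bar w<W$. If $x_1<y_2$, then $\alpha w=b_2(x_1,y_2)\le J(\alpha_2)/2$, so $w<W$ as well.

Suppose now that $x_1=y_2$. The total merging rate at $(x_1,y_0)$ is at most $J(\alpha)$, because $x_1<x_0$. Since $F'$ is decreasing,

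$$d_1(y_2,y_0)\ge\frac{\phi(\alpha)}{2k}F'(\phi(\alpha))=\frac{J(\alpha)}{2k}.$$

The total arrival rate is $uF'(u)$ at $u=k\phi(\gamma)$. The function $uF'(u)=[1-(1+4u)^{-1/2}]/2$ is concave, so this rate is at most

$$J(\gamma)+(k-1)\frac{\gamma(1-\gamma)}{(1+\gamma)^3}.$$

We also have

$$2\alpha W=J(\alpha)-\frac{\alpha^2(\alpha-\gamma)}{(1+\alpha)(2+\alpha\mu)},\qquad 2+\alpha\mu>(2-\gamma)(1+\gamma).$$

Combining these relations gives

$$2\alpha(W-w)>\frac{(\alpha-\gamma)(2-\Phi)}{(1+\alpha)(1+\gamma)},$$

where

$$\Phi=\frac{2(1+\alpha)}{2-\alpha}\,\frac{\gamma(1-\gamma)}{(1+\gamma)^2}+\frac{\alpha(1+\alpha+\gamma)}{2-\gamma}.$$

It suffices to show that $\Phi\le2$. Both terms increase with $\alpha$, and the second increases with $\gamma$. The factor $\gamma(1-\gamma)/(1+\gamma)^2$ is at most $1/8$ and decreases for $\gamma\ge1/3$.

For $\gamma\le0.4$, setting $\alpha=1$ gives $\Phi\le1/2+3/2$. For $\alpha\le0.82$, the two terms are bounded as follows.

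| Range of $\gamma$ | First term | Second term |
|---|---|---|
| $(0,\ 0.70]$ | $0.386$ | $1.590$ |
| $[0.70,\ 0.79]$ | $0.225$ | $1.769$ |
| $[0.79,\ 0.82]$ | $0.160$ | $1.835$ |

Each sum is below 2. Hence condition (9) implies Eq. (E2).

### 4. Absence of blocking by the tail

Suppose that $S_{\rm t}$ first vanishes at time $t$. Let $s\le t-2L$ be the last time with $G=0$, or time $-6L$ in the settled jam if that is later. The exit is unobstructed in $(s,t-2L]$, so

$$D(s,t]-J(\beta)(t-s)\ge L[1-2J(\beta)]-o(L). \tag{E3}$$

Let $\omega=[1/2-J(\beta)]/(1-\alpha)$. Condition (10) states that $\omega<W$.

Before $t_2$ the merging rate is at most $J(\alpha)$. In the last two stages it is $1/2-(1-\alpha)w$ and $1/2-(1-\alpha)\bar w$, respectively. Up to $O(\epsilon)L$, these stages last $2L$ and $2Lw/(W-\bar w)$ steps. For small $\epsilon$, Eq. (E3) is therefore impossible provided that

$$(\omega-w)_++\frac{w\,(\omega-\bar w)_+}{W-\bar w}<\omega, \tag{E4}$$

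where $(z)_+=\max(z,0)$.

If $\omega\ge w$, the second term is less than $w$, and Eq. (E4) holds. If $\omega<w$, the left-hand side is at most $W(\omega-\bar w)_+/(W-\bar w)$, which is less than $\omega$ because $\omega<W$.

### 5. Completion

Without conditions (9) and (10), we instead keep both tilts at $(\theta,\theta)$ until $N=\epsilon L$. The merging rate is $J(\alpha)<J(\beta)$, so the tail does not block. By Eqs. (3) and (B3), the action is $K_{\rm s}L+O(\epsilon)L$.

At the end of either path, we prescribe $O(\epsilon)L$ steps in which no particle enters and every conflict is resolved. This makes $N=0$ for two consecutive steps, at a probability cost $e^{-O(\epsilon)L}$. The untilted merging rate is then $J(\alpha)$, so Eq. (E3) remains impossible and $G$ reaches zero in $O(L)$ steps w.h.p. One more step without an entry produces a free time.

This proves Eq. (E1) whenever $N$ reaches $\epsilon L$ within $O(L)$ steps. Suppose instead that $N<\epsilon L$ throughout a long window of $O(L)$ steps. Outside an event of vanishing probability,

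$$D(s,t]\le J(\alpha)(t-s)+\epsilon L+o(L)$$

on all its subintervals. At the end of the window, $G\le2\epsilon L$ and $S_{\rm t}\ge[1-2J(\beta)-3\epsilon]L$. We prescribe $O(\epsilon)L$ steps with no entry and with all other trials successful. This again produces a free time and completes the proof of Eq. (E1).

## APPENDIX F: STATIONARY STATE

Let $\pi$ denote stationary probability.

### 1. The case $\beta<\alpha e^K$

If $N(0)\le\sqrt L$ and a jammed time follows within $O(L)$ steps, then a transition from $\{N\le\sqrt L\}$ to $\{Z\le1\}$ ends in that window. Such transitions alternate with passages, so the two have the same stationary rate. Equations (C2) and (D5) give

$$\pi(N\le\sqrt L)\,(\alpha/\beta)^Le^{-O(\epsilon)L}\le O(L)\,e^{-KL+o(L)}.$$

Thus $\pi(N\le\sqrt L)$ is exponentially small, and w.h.p. $N>\sqrt L$ throughout any window of $O(L)$ steps. By Appendix E 1, the system is w.h.p. in a settled jam. Hence $Q\to J(\gamma)=(1-\mu)/(2-\mu)$.

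### 2. The case $\beta>\alpha e^{K^+}$

By Eq. (C1), the mean time from a free time to the next jammed time is at least $(\beta/\alpha)^Le^{-o(L)}$. The stationary rate of transitions between jammed and free times is therefore at most $(\alpha/\beta)^Le^{o(L)}$. Equation (E1) gives

$$\pi(Z\le1)\,e^{-K^+L-O(\epsilon)L}\le O(L)\,(\alpha/\beta)^Le^{o(L)}.$$

Thus $\pi(Z\le1)$ is exponentially small. By (P2), the entrance is almost never blocked, so $Q\to J(\alpha)$.

By (P5), $\pi(N\ge\epsilon L)$ is also exponentially small for every $\epsilon>0$. The last argument of Appendix E 5 then gives $G=o(L)$ w.h.p. Hence all lanes are LD.

### 3. Range of the friction parameter

Equation (7) gives

$$\beta_{\rm c}>\alpha\frac{f(\alpha)}{f(\gamma)}>\frac{\alpha^2}{\gamma},\qquad f(q)=\frac{q^2(2-q)}{(1-q)^2}, \tag{F1}$$

where $f$ is increasing. For $\beta>\beta_{\rm c}$, condition (10) holds automatically, because

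$$\frac1{1+\beta}<\frac{\gamma}{\gamma+\alpha^2}\le\frac{2-\alpha}{2+\alpha\mu}.$$

The second inequality is equivalent to $\gamma(2-\gamma)\le\alpha(2-\alpha)$.

Suppose that $\mu\ge0.2$. If $\alpha\le0.82$, condition (9) holds, so $K^+=K$ for every $\beta>\beta_{\rm c}$. If $\alpha>0.82$, Eq. (F1) gives

$$\beta_{\rm c}>0.82\,\frac{f(0.82)}{f(0.8)}>1.04,$$

so only the jammed case occurs. This proves Eq. (13).

Finally, suppose that $\mu<0.2$ and $\beta_{\rm c}<1$. Equation (F1) implies $(1-\alpha)^2>\gamma\mu^2$, and hence $\alpha-\gamma<\mu^2/(1+\sqrt\gamma)$. Therefore,

$$K_{\rm s}-K<\delta=\int_\gamma^\alpha\frac{2\,dq}{q(2-q)}<\frac{2\mu^2}{(1-\mu^2)(1+\sqrt\gamma)}<1.1\mu^2.$$

It follows that $\beta>\beta_{\rm c}e^{1.1\mu^2}$ implies $\beta>\alpha e^{K_{\rm s}}$, so the stationary state is (LD, LD, LD).
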